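\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Simple polylines and polygons in higher dimensions]{Stability and moduli spaces of simple polylines and polygons in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R40, 52C25; Secondary 55R80.}

\begin{abstract}
We prove that for $d\geq4$ the space of simple $m$-gons in $\R^d$ approximates the space of smooth knots: rounding the corners is a $\big(\lfloor\frac{m-1}{2}\rfloor(d-3)-1\big)$-connected map. The coefficient of $d$ is optimal for infinitely many $m$. This follows from a homological stability theorem for the straight-line embeddings of an arbitrary graph under subdivision. We also show that the moduli space of simple polylines in $\R^d$ with any prescribed side lengths is $(2d-7)$-connected, and that this bound is sharp.
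\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Let $G$ be a finite simple graph. A \textbf{configuration} of $G$ in $\R^d$ is a map $p\colon G\to\R^d$ that is affine on every edge. It is \emph{self-avoiding} if it is injective. We write $\X_d(G)$ for the space of self-avoiding configurations. If $\ell$ assigns a positive length to each edge, $\X_d(G,\ell)$ denotes the subspace of \textbf{linkages}, that is, of configurations with these lengths.

The main examples are the path $R_m$ and the cycle $C_m$ on vertices $v_1,\dots,v_m$, which give simple polylines (\textbf{arms}) and simple polygons (\textbf{cycles}). The moduli spaces $\M_d(G)\subset\X_d(G)$ and $\M_d(G,\ell)\subset\X_d(G,\ell)$ are obtained by placing $p(v_1)$ at the origin and $p(v_2)$ on the positive first axis. Thus $\X_d$ is a bundle over $\R^d\times S^{d-1}$ with fiber $\M_d$. For $d=2$ this normalization amounts to dividing by the orientation-preserving isometries.

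In the plane these spaces are completely understood. Connelly, Demaine and Rote~\cite{CDR} solved the Carpenter's Rule Problem by showing that arms can be straightened and cycles can be convexified. Ba and Zhou~\cite{BZ} recently refined this as follows.

\begin{theorem}[Ba--Zhou]\label{T-1-1}
The space $\M_2(R_m,\ell)$ is diffeomorphic to $\R^{m-2}$. Each component of $\M_2(C_m,\ell)$ is diffeomorphic to $\R^{m-3}$, and each of the two components of $\M_2(C_m)$ is diffeomorphic to $\R^{2m-3}$.
\end{theorem}

In particular, planar polylines and polygons form spaces of the same homotopy type as smooth embedded arcs and circles. In $\R^3$ this fails already for connected components. Arms can lock~\cite{CJ,Biedl}, and the space of simple hexagons has five components but contains only three knot types~\cite{Calvo}. See~\cite{Randell,KR} for more on polygonal knot spaces.

For $d\geq4$, Cocan and O'Rourke~\cite{CO} proved that neither arms nor cycles can lock. The interest then moves to the higher homotopy groups. The space $\Emb(S^1,\R^d)$ of smooth knots has a rich topology, which has been studied intensively since the work of Vassiliev~\cite{V1}; see for instance~\cite{Budney,LTV}. We are led to ask: \emph{How much of the topology of smooth curves in $\R^d$ is seen by polygons with a given number of sides, or with given side lengths?}

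Recall that a map is $c$-connected if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. Put
\[
c(m,d)=\Big\lfloor\frac{m-1}{2}\Big\rfloor(d-3)-1.
\]

\begin{theorem}\label{T-1-2}
Suppose $d\geq4$ and $m\geq3$. The map $\X_d(C_m)\to\Emb(S^1,\R^d)$ that rounds the corners is $c(m,d)$-connected.
\end{theorem}

Every compact family of smooth knots can be approximated by polygons, but the number of sides depends on the family. Theorem~\ref{T-1-2} removes this dependence. Once $m\geq 2\lceil (i+2)/(d-3)\rceil+1$, every $i$-sphere of knots is homotopic to a sphere of $m$-gons, and a sphere of $m$-gons that contracts through smooth knots contracts without a single new vertex.

The theorem rests on a stability result for all graphs. A \textbf{chain} in $G$ is a path, possibly closed, whose interior vertices have degree two in $G$. If $G'$ arises from $G$ by subdividing an edge, we regard $\X_d(G)$ as a subspace of $\X_d(G')$ by placing the new vertex at the midpoint.

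\begin{theorem}\label{T-1-3}
Suppose $d\geq4$, and suppose $G'$ arises from $G$ by subdividing an edge of a chain with $k$ edges. Then
\[
H_i\big(\X_d(G'),\X_d(G);\Z\big)=0\quad\text{for all } i\leq c(k,d).
\]
\end{theorem}

Thus, once every edge of a graph has been cut into $k$ pieces, further subdivision does not change the homology in degrees below $c(k,d)$. The next result shows that the factor $\lfloor(m-1)/2\rfloor$ cannot be increased in general.

\begin{theorem}\label{T-1-4}
Let $m=2j+2$ with $j\geq2$ even, so that $c(m,d)=j(d-3)-1$. The following hold:
\begin{itemize}
\item[$(i)$] If $d\geq j+2$, then $H_{j(d-2)-1}\big(\X_d(C_{m+1}),\X_d(C_m)\big)\neq0$.
\item[$(ii)$] If $d\geq j+4$, then the map in Theorem~\ref{T-1-2} is not $\big(j(d-2)-1\big)$-connected.
\end{itemize}
\end{theorem}

When the side lengths are prescribed arbitrarily, the range no longer grows with $m$. For arms we determine it exactly.

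\begin{theorem}\label{T-1-5}
Suppose $d\geq4$. The following hold:
\begin{itemize}
\item[$(i)$] For every $m\geq2$ and every $\ell$, the space $\M_d(R_m,\ell)$ is $(2d-7)$-connected.
\item[$(ii)$] For every $m\geq6$ there is an $\ell$ such that $\pi_{2d-6}\M_d(R_m,\ell)$ is infinite.
\end{itemize}
\end{theorem}

\begin{remark}
Part $(i)$ extends the theorem of Cocan and O'Rourke on arms from $\pi_0$ to the optimal range, with no genericity assumption on $\ell$. For example, the moduli space of an arm in $\R^4$ is always simply connected. By part $(ii)$, the first statement of Theorem~\ref{T-1-1} fails in every dimension $d\geq4$.
\end{remark}

Our framework is Vassiliev's~\cite{V1}: we apply Alexander duality to the \emph{discriminant}, the set of configurations that are not self-avoiding, and resolve it simplicially. This method has been applied to polynomial knots by Vassiliev~\cite{V2} and to axis-parallel knots in $\R^3$ by Giusti~\cite{Giusti}. The usual comparison with smooth knots needs a bounded number of self-intersections to impose independent linear conditions. For polygons this fails however large $m$ is, since a few edges can carry many dependent intersections.

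We overcome this by letting the vertices slide along the parameter interval while the self-intersections stay fixed. If the self-intersections impose $j$ independent conditions, each vertex is confined to a set with at most $2j+1$ components. With enough vertices, two of them share a component, and the corresponding part of the resolution has no compactly supported cohomology.

In \S\ref{S-2} we prove two general lemmas on resolutions. In \S\ref{S-3} we establish Theorem~\ref{T-1-3}, and in \S\ref{S-4} we prove Theorems~\ref{T-1-2} and~\ref{T-1-4}. Theorem~\ref{T-1-5} is proved in \S\ref{S-5}, and \S\ref{S-6} lists what remains open.

\section{Resolutions of discriminants}\label{S-2}

We write $H_c^*$ for compactly supported sheaf cohomology with integer coefficients, and call a locally compact space \textbf{null} if all these groups vanish. The basic example is a half-open interval. We use the following standard facts~\cite{Iversen}, together with the dimension theory and stratifications of semialgebraic sets~\cite{BCR}.
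\begin{itemize}
\item[\textbf{(f1)}] A closed subset and its complement give a long exact sequence. Hence $H^i_c$ of a space vanishes if it vanishes on the successive differences of a finite filtration by closed sets.
\item[\textbf{(f2)}] A continuous map $f\colon A\to B$ of locally compact spaces has a spectral sequence $H_c^a(B;R^bf_!\Z)\Rightarrow H_c^{a+b}(A)$, and the stalks of $R^bf_!\Z$ are the groups $H_c^b$ of the fibers. In particular, $A$ is null if all fibers are null.
\item[\textbf{(f3)}] For an oriented $N$-manifold $U$ we have $H_c^i(U)\cong H_{N-i}(U,\partial U)$. If $\partial U=\emptyset$ and $\Sigma\subset U$ is closed, then $H_c^i(\Sigma)\cong H_{N-i}(U,U\setminus\Sigma)$.
\end{itemize}

\subsection{The rank filtration}
Let $W\to B$ be a proper semialgebraic surjection of locally compact semialgebraic sets, and let $\xi\colon W\to\R^n\setminus\{0\}$ be continuous and semialgebraic. Fix a large integer $Q$. Let $J$ be the fiberwise join of $Q$ copies of $W$. Its points are the formal convex combinations $\sum_{q=1}^Q\lambda_qw_q$ of points of one fiber, where terms of weight zero are ignored. The map $J\to B$ is proper and has $(Q-2)$-connected fibers, so
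\begin{equation}\label{E-2-1}
H_c^i(J)\cong H_c^i(B)\quad\text{for } i\leq Q-2.
\end{equation}

The \emph{rank} of a point of $J$ is the dimension of the span of the vectors $\xi(w_q)$ with $\lambda_q>0$. Let $J_j$ be the set of points of rank $j$. The sets $J_1\cup\dots\cup J_j$ are closed. Let $I_j$ be the set of $j$-tuples of points of one fiber of $W$ whose images under $\xi$ are linearly independent.

\begin{lemma}\label{L-2-1}
We have $H_c^i(J_j)=0$ for $\dim I_j+j\leq i\leq Q-2$.
\end{lemma}

\begin{proof}
We use induction on $j$. Send a point of $J_j$ to the pair $(b,F)$ formed by its image in $B$ and the span of its vectors. This map is continuous. Its image is semialgebraic, so it has a finite filtration by closed subsets whose differences are manifolds. By \textbf{(f1)} it is enough to treat the preimage of one such manifold $S$. Note that $\dim S\leq\dim I_j$.

Let $W'$ be the set of triples $(b,F,w)$ such that $(b,F)\in S$, $w$ lies over $b$, and $\xi(w)\in F$. Then $W'\to S$ is a proper surjection. Denote the associated spaces by $J'$, $J'_l$, $I'_l$. The preimage of $S$ is $J'_j$, which is open in $J'$ with complement $\bigcup_{l<j}J'_l$.

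Let $i$ be in the stated range. By~\eqref{E-2-1}, $H_c^i(J')=H_c^i(S)=0$. Every independent $l$-tuple in a fiber of $W'$ extends to a basis of $F$, and a basis determines $F$. Hence $\dim I'_l\leq\dim I'_j\leq\dim I_j$, and by induction $H_c^{i-1}(J'_l)=0$ for $l<j$. The long exact sequence gives $H_c^i(J'_j)=0$.
\end{proof}

\subsection{Discriminants of codimension two}
The next lemma is needed only for $d=4$.

\begin{lemma}\label{L-2-2}
Let $U$ be a simply connected smooth semialgebraic $N$-manifold, and let $\pi\colon W\to U$ be a proper semialgebraic map with image $\Sigma$. Assume that $W$ is a topological $(N-2)$-manifold each of whose components has non-empty boundary, and that the set of pairs $w\neq w'$ with $\pi(w)=\pi(w')$ has dimension at most $N-4$. Then $U\setminus\Sigma$ is simply connected.
\end{lemma}

\begin{proof}
Let $B$ be the closure of the set of points with several preimages. Both $B$ and $\pi^{-1}(B)$ have dimension at most $N-4$, and $\pi$ is a homeomorphism over $\Sigma\setminus B$. Choose a Whitney stratification of $U$, with connected strata, compatible with $\Sigma$, $B$ and $\pi(\partial W)$. By transversality, $\pi_1(U\setminus\Sigma)$ is normally generated by the meridians of the $(N-2)$-dimensional strata of $\Sigma$.

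The link of an $(N-3)$-dimensional stratum of $\Sigma$ is a $2$-sphere. It meets $\Sigma$ in one point if the stratum lies in $\pi(\partial W)$, and in two points otherwise. In the first case the adjacent meridian is trivial. In the second the two adjacent meridians are conjugate up to inversion. A set of dimension at most $N-4$ does not separate a component of $W$, so all meridians are trivial.
\end{proof}

\section{Configurations of subdivided graphs}\label{S-3}

In this section we prove Theorem~\ref{T-1-3}. We may assume $k\geq3$. Let $n$ be the number of vertices of $G$, and suppose that the $a$-th edge of the chain is subdivided.

\subsection{Sliding vertices}
Parametrize the chain by $[0,1]$, where $0$ and $1$ may be the same vertex, and give every other edge length one. Let $\dist$ be the minimum of $1$ and the path distance on $G$. We allow the interior vertices of the chain to take any positions
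\[
0=\tau_0<\tau_1<\dots<\tau_{k-1}<\tau_k=1,
\]
and the new vertex any position $\sigma\in(\tau_{a-1},\tau_a)$. The pairs $(\tau,\sigma)$ form an open $k$-simplex $T$.

Let $\V_0$ be the space of continuous functions on $G$ that are affine on the whole chain and on each other edge. For $z\in(0,1)$ put
\[
h_z(x)=\min(x,z)-xz
\]
on the chain, and $h_z=0$ elsewhere. Then $\V_\tau=\V_0\oplus\langle h_{\tau_1},\dots,h_{\tau_{k-1}}\rangle$ and $\V_\tau\oplus\langle h_\sigma\rangle$ are the spaces of edgewise affine functions on $G$ and on $G'$. Using these bases we identify them with $\R^n$ and $\R^{n+1}$. Define
\[
E=\big\{(\tau,\sigma,p,\theta,t):(\tau,\sigma)\in T,\ p\in\V_\tau\otimes\R^d,\ \theta\in S^{d-1},\ t\geq0\big\}.
\]
This is an oriented manifold of dimension $N=k+(n+1)d$ with boundary $\{t=0\}$, and it is null. A point of $E$ represents the configuration $p+th_\sigma\theta$ of $G'$. Let $\Sigma\subset E$ be the closed set where this configuration is not self-avoiding.

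Forgetting $\theta$ at $t=0$ gives a proper map from $E\setminus\Sigma$ onto $T\times\X_d(G')$. It is the spherical blow-up of the submanifold $\{t=0\}\cong T\times\X_d(G)$, whose inclusion is homotopic to the midpoint inclusion. Excision, \textbf{(f3)} and \textbf{(f1)} therefore give
\begin{equation}\label{E-3-1}
H_i\big(\X_d(G'),\X_d(G)\big)\cong H_c^{N-i}(E\setminus\Sigma)\cong H_c^{N-i-1}(\Sigma).
\end{equation}

\subsection{Secants}
Two distinct points $x,x'\in G$ define the functional
\[
\xi(f)=\frac{f(x)-f(x')}{\dist(x,x')}
\]
on $\V_\tau\oplus\langle h_\sigma\rangle$. Let $K$ be the closure of the set of all such $(\tau,\sigma,x,x',\xi)$ in $T\times G\times G\times\R^{n+1}$. We call its points \textbf{secants}. The secants added in the closure have $x=x'$, and are of two kinds. If $x$ lies in the open chain $(0,1)$, then
\begin{equation}\label{E-3-2}
\xi(f)=\pm\big(\lambda f'(x-)+(1-\lambda)f'(x+)\big),\qquad0\leq\lambda\leq1.
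\end{equation}
Otherwise $\xi=\lambda\partial-(1-\lambda)\partial'$, where $\partial,\partial'$ are the derivatives in two different directions leaving $x$ (at a leaf, $\xi=\pm\partial$).

The set $K$ is semialgebraic and proper over $T$, with two-dimensional fibers. A configuration fails to be self-avoiding exactly when some secant annihilates it. Since $G$ is simple, no secant vanishes on $\V_\tau$.

The \textbf{location} of a secant is the pair $(x,x')$ if $x\neq x'$. In the case~\eqref{E-3-2} it is $x$ together with the sign. In the remaining case it is $x$ together with the combination of derivatives. A location makes no reference to $\tau$ or $\sigma$. We sort secants into finitely many \emph{types}, according to whether $x=x'$ and, if so, according to the cell containing $x$, the open chain counting as one cell. On each type the location varies continuously.

The location determines $\xi$ on $\V_0$. It also determines the set $y(z)$ of possible values of $\xi(h_z)$ when a vertex sits at $z\in(0,1)$. From the formula for $h_z$, either $y$ is an affine function on $(0,1)$, or
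\begin{equation}\label{E-3-3}
y(z)=\beta\big(r(z)-z\big),\qquad\beta\neq0,
\end{equation}
where $r$ is the distribution function of the uniform probability measure on a subinterval of $[0,1]$. In the case~\eqref{E-3-2} this subinterval is the point $x$, and $r(x)$ is understood as the whole segment $[0,1]$, which accounts for the choice of $\lambda$.

Given $q$ locations, let $Y(z)\subset\R^q$ be the product of the corresponding sets $y(z)$. It is compact and convex, and is a single point for all but finitely many $z$. For a linear subspace $L\subset\R^q$, put
\[
Z_L=\{z\in(0,1):Y(z)\cap L\neq\emptyset\}.
\]
This set is closed in $(0,1)$. The point of the next lemma is that the bound does not depend on $q$.

\begin{lemma}\label{L-3-1}
The set $Z_L$ has at most $2\dim L+1$ components.
\end{lemma}

\begin{proof}
Take $z_1<\dots<z_{s-1}$ in different components, and choose $y_i\in Y(z_i)\cap L$. Put $z_0=0$, $z_s=1$ and $y_0=y_s=0$. The $s\times q$ matrix with rows $y_i-y_{i-1}$ has rank at most $\dim L$. Let $F\subset\R^s$ be spanned by its columns and by $\omega=(z_i-z_{i-1})_i$. Then $\dim F\leq\dim L+1$.

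Call an index $i$ \emph{extreme} if it is the position of the first or the last non-zero entry of some vector in $F$. Vectors with different first positions are independent, and so are vectors with different last positions. Hence at most $2\dim F$ indices are extreme. We show that all indices are extreme, which gives $s\leq2\dim L+2$.

The vector $\omega$ takes care of $i=1$ and $i=s$. Let $1<i<s$. The segment from $(z_{i-1},y_{i-1})$ to $(z_i,y_i)$ does not lie in the graph of $Y$, since otherwise $[z_{i-1},z_i]\subset Z_L$. So it leaves the graph in some coordinate, which must have the form~\eqref{E-3-3}. Write this coordinate of $y_l$ as $\beta(r_l-z_l)$. Then $0=r_0\leq r_1\leq\dots\leq r_s=1$, and $(r_l-r_{l-1})_l\in F$.

If $r_i=0$, or $r_{i-1}=1$, or $0<r_{i-1}\leq r_i<1$, then the segment lies in the graph in this coordinate. Therefore $r_{i-1}=0<r_i$ or $r_{i-1}<1=r_i$. In both cases $i$ is extreme.
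\end{proof}

\subsection{Vanishing of the terms of low rank}
Let $W$ be the set of pairs formed by a point of $E$ and a secant annihilating it. Then $W\to\Sigma$ is a proper surjection. We apply the construction of \S\ref{S-2} with $Q\geq N+3$, assigning to each secant its \emph{restriction to $\V_\tau$}.

\begin{proposition}\label{P-3-2}
If $k>2j+2$, then $J_j$ is null.
\end{proposition}

\begin{proof}
By \textbf{(f1)} we may fix which weights are positive, say $q$ of them, and the types of the corresponding secants. By \textbf{(f2)} we may then fix the weights, the locations and $\sigma$. Write $\xi=(\xi_1,\dots,\xi_q)$ for the secants. They are determined by the vectors
\[
y_i=\xi(h_{\tau_i})\in Y(\tau_i),\qquad y_\sigma=\xi(h_\sigma)\in Y(\sigma),
\]
which can be chosen freely. The space $L_0=\xi(\V_0)$ is fixed. The space $L=\xi(\V_\tau)$ has dimension $j$ and varies continuously, so we may fix it as well.

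For a subspace $L'$ with $L_0\subset L'\subset L$, define
\[
A(L')=\big\{(\tau,y_1,\dots,y_{k-1}):(\tau,\sigma)\in T,\ y_i\in Y(\tau_i)\cap L'\big\},
\]
and let $A^\circ(L')$ be the open subset where $L_0$ and the $y_i$ span $L'$. Also define
\[
\Theta=\big\{(y_\sigma,\theta,t)\in Y(\sigma)\times S^{d-1}\times[0,\infty):ty_\sigma\in L\big\}.
\]
The remaining variable $p$ must satisfy $\xi(p)+ty_\sigma\otimes\theta=0$, and this is solvable exactly when $ty_\sigma\in L$. So the fiber that we have to study is an affine bundle over $A^\circ(L)\times\Theta$. Its vector bundle is the kernel of a surjection between trivial bundles, hence orientable. By the Thom isomorphism it suffices to show that $\Theta$ or $A^\circ(L)$ is null.

Suppose first that $\sigma\in Z_L$. Then $\Theta$ is the product of $S^{d-1}$ with
\[
\big(Y(\sigma)\times\{0\}\big)\cup\big((Y(\sigma)\cap L)\times[0,\infty)\big).
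\]
The compactly supported cohomology of this set is $H^*(Y(\sigma),Y(\sigma)\cap L)$. It vanishes because both sets are non-empty, compact and convex.

Suppose now that $\sigma\notin Z_L$. We first show that every $A(L')$ is null. The projection to $\tau$ is proper with convex fibers, so we may replace $A(L')$ by the set of admissible $\tau$ with all $\tau_i\in Z_{L'}$. Split this set into open and closed pieces by recording the component of $Z_{L'}$ that contains each $\tau_i$. There are $k-1>2j+1$ points, so by Lemma~\ref{L-3-1} each piece has a component containing at least two of them. Since $\sigma\notin Z_{L'}$, this component contains its endpoint nearest to $\sigma$. If we fix all points except the one nearest to that endpoint, the remaining point ranges over a half-open interval. Hence the piece is null.

Finally, every $A^\circ(L')$ is null, by induction on $\dim L'$. Indeed, filter its complement in $A(L')$ by the dimension of the span of $L_0$ and the $y_i$. Each difference maps to a Grassmannian with fibers $A^\circ(L'')$, where $L''\subsetneq L'$. So the complement is null, and \textbf{(f1)} applies.
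\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-3}}]
A $j$-tuple of secants depends on $2j$ parameters. If it is independent on $\V_\tau$, it imposes $jd$ independent conditions on $p$. Thus $\dim I_j\leq N-j(d-2)$, and Lemma~\ref{L-2-1} gives
\begin{equation}\label{E-3-4}
H_c^i(J_j)=0\quad\text{for } N-j(d-3)\leq i\leq Q-2.
\end{equation}
Put $j_0=\lfloor(k-1)/2\rfloor$. For $j<j_0$ we have $k>2j+2$, so $J_j$ is null. By~\eqref{E-2-1} and~\eqref{E-3-4}, $H_c^i(\Sigma)=0$ for $i\geq N-j_0(d-3)$. The theorem follows from~\eqref{E-3-1}.
\end{proof}

\section{Cycle configurations and smooth knots}\label{S-4}

In this section $d\geq4$ is fixed, and we abbreviate $\X_d(C_m)$ to $X_m$.

\subsection{The stable range}

\begin{lemma}\label{L-4-1}
The space $X_m$ is connected. It is simply connected if $d\geq5$ or $m\geq5$.
\end{lemma}

\begin{proof}
The complement of $X_m$ in $\R^{md}$ has codimension at least $d-2$, so only the case $d=4$, $m\geq5$ needs an argument. The unordered pairs $\{x,x'\}$ of points on disjoint edges of $C_m$ form a compact M\"obius band, tiled by squares. Let $W$ be the vector bundle over this band whose fiber consists of the configurations with $p(x)=p(x')$.

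The image of $W$ in $\R^{md}$ is the whole discriminant. Indeed, if an edge degenerates or two adjacent edges overlap, then a vertex is mapped into an edge that does not contain it. Different points of the band give non-proportional linear equations, so the pairs of distinct points of $W$ with the same image form a set of dimension at most $md-2d+4=md-4$. Lemma~\ref{L-2-2} applies.
\end{proof}

Parametrize $m$-gons by $\R/\Z$, with $v_i$ at $i/m$. Then $X_m\subset X_{2m}\subset X_{4m}\subset\cdots$. Let $S_\delta$ be convolution with a non-negative mollifier supported in $[-\delta,\delta]$. The \textbf{rounding map} sends $p$ to $S_{\delta(p)}p$, where $\delta(p)>0$ is continuous and sufficiently small. The proof below shows that it takes values in $\Emb(S^1,\R^d)$ and is well defined up to homotopy.

\begin{lemma}\label{L-4-2}
Rounding induces isomorphisms $\varinjlim_a\pi_i(X_{2^am})\cong\pi_i\Emb(S^1,\R^d)$.
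\end{lemma}

\begin{proof}
Consider a compact family of curves $\gamma$, either in some $X_n$ or in $\Emb(S^1,\R^d)$. There are $\varepsilon,\eta>0$ with two properties. On each arc of length $\varepsilon$, some unit vector $\nu$ satisfies $\langle\gamma',\nu\rangle\geq\eta$ almost everywhere. Moreover $\|\gamma(x)-\gamma(x')\|\geq\eta$ whenever $\dist(x,x')\geq\varepsilon/2$.

Let $P_n\gamma$ be the inscribed polygon with vertices $\gamma(i/n)$. Both $S_\delta$ and $P_n$ replace $\gamma'$ by local averages, and move $\gamma$ uniformly little when $\delta$ and $1/n$ are small. Hence, for all small $\delta$ and $1/n$, every convex combination of
\[
\gamma,\quad S_\delta\gamma,\quad P_n\gamma,\quad S_\delta P_n\gamma,\quad P_nS_\delta\gamma
\]
has the first property on arcs of length $\varepsilon/2$, and is injective.

A sphere $\gamma$ of smooth knots is therefore linearly homotopic to $S_\delta P_n\gamma$, the rounding of a sphere in $X_n$. Conversely, let $p$ be a sphere in $X_{2^am}$ such that $S_\delta p$ bounds a disk $\Gamma$ of smooth knots. For large $n=2^bm$, the disk $P_n\Gamma$ lies in $X_n$, and its boundary $P_nS_\delta p$ is linearly homotopic to $p$ in $X_n$. Base points play no role, by Lemma~\ref{L-4-1}.
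\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-2}}]
If $d=4$ and $m\leq4$, then $c(m,d)=0$ and both spaces are connected. In all other cases the spaces $X_n$ with $n\geq m$ are simply connected. The inclusion $X_m\subset X_{2^am}$ is a composite of subdivisions of closed chains with at least $m$ edges. By Theorem~\ref{T-1-3} and the relative Hurewicz theorem, it is $c(m,d)$-connected. Lemma~\ref{L-4-2} completes the proof.
\end{proof}

\subsection{The first unstable term}
We next examine the borderline case of Proposition~\ref{P-3-2}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-4}}]
Put $\rho=j+1$, so that $\rho$ is odd and $m=2\rho$. We use the notation of \S\ref{S-3}, taking the whole cycle as the chain. A \emph{star} is a family of $\rho$ chords $\{x_l,x_{l+\rho}\}$, where $x_1,\dots,x_m$ lie on the circle in cyclic order and may coincide. Let $D\subset J_j$ be the closed set of points whose secants of positive weight all lie on chords of one star. Let $U\subset D$ be the subset where all $\rho$ chords occur and $\tau_{i-1}<x_i<\tau_i$ for all $i$.

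\smallskip
\emph{Step 1: $H_c^{i_0}(U)\neq0$ for $i_0=N-j(d-2)$.}
Consider a star with $\tau_{i-1}<x_i<\tau_i$. A linear relation among its chords on $\V_\tau$ is a combination $g$ of the functions~\eqref{E-3-3} that vanishes at all $\tau_i$. Equivalently, $g$ is a piecewise affine function on the circle that vanishes at all $\tau_i$, has corners only at the $x_i$, and has opposite jumps of slope at $x_l$ and $x_{l+\rho}$. Its slopes $s_i=g'(\tau_i)$ satisfy
\[
s_i(\tau_i-x_i)=-s_{i-1}(x_i-\tau_{i-1}).
\]
So a non-zero $g$ is unique up to scale, its slopes alternate in sign and determine the $x_i$, and it vanishes only at the $\tau_i$. In particular the star has rank at least $j$.

The condition on the jumps says that $s_i+s_{i+\rho}$ does not depend on $i$. This defines a linear space of dimension $\rho+1$, which contains $s_i=(-1)^i$ because $\rho$ is odd. For fixed $\tau$, the stars of rank $j$ therefore form an open $\rho$-cell. Since $g(\sigma)\neq0$, the relation forces $t=0$. It follows that
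\[
U\cong T\times\R^\rho\times\R^{(m-j)d}\times S^{d-1}\times\Lambda,
\]
where $\Lambda$ is the part of the $Q$-fold join of the $2\rho$ oriented chords in which every chord occurs with some orientation. The complement of $\Lambda$ is a union of $\rho$ subjoins. Their total intersection is empty, and all other intersections are $(Q-2)$-connected. By Mayer--Vietoris, $H_c^{\rho-1}(\Lambda)\cong\Z$. The claim follows, since $m+\rho+(m-j)d+(d-1)+(\rho-1)=i_0$.

\smallskip
\emph{Step 2: $U$ is open in $J_j$.}
A point of $J_j$ near $U$ contains a star as in Step 1, which must have rank $j$. So it suffices to show that the span $F$ of such a star contains no other secants.

View functionals on $\V_\tau$ as measures on the vertices. Each chord of the star is supported on two consecutive antipodal pairs $\{\tau_l,\tau_{l+\rho}\}$. All coefficients of the relation are non-zero. Hence the two chords meeting a given pair restrict there to multiples of one measure $\mu_l$, and $F\subset\langle\mu_1,\dots,\mu_\rho\rangle$. No $\mu_l$ lies in $F$, since otherwise all of them would, whereas $\dim F<\rho$.

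A secant is supported on the ends of at most two edges. If it lies in $F$, its support therefore consists of two consecutive antipodal pairs. It is then a multiple of the corresponding chord of the star, and so has the same endpoints.

\smallskip
\emph{Step 3: $D\setminus U$ is null.}
Membership in $D$ depends only on locations. So we may fix the weights, the locations, $\sigma$ and $L$ as in the proof of Proposition~\ref{P-3-2}. If the resulting fiber meets $U$, then $Z_L=\{\tau_1,\dots,\tau_{m-1}\}$ by Step 1, and the whole fiber lies in $U$. It remains to show that a fiber that is not null meets $U$.

For such a fiber, $\sigma\notin Z_L$. The spaces $A^\circ(L')$ with $L'\subsetneq L$ are still null, so $A(L)$ is not null. Hence in some piece of $A(L)$ the $\tau_i$ lie in $m-1$ different components of $Z_L$. None of these components reaches $0$ or $1$, since it would then be a half-open interval. Thus $(0,1)\setminus Z_L$ has at least $m$ components, which we call gaps.

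If $Y$ extends continuously to the closure of a gap, with both end values in $L$, then the gap contains a corner $x_i$. Suppose some secant has $x=x'$. Then $\rho+1$ of the $x_i$ equal $x$, and the last observation applies to all gaps except at most two whose closures contain $x$. This gives $m\leq2+(\rho-1)$, which is false.

So $Y$ is continuous on $[0,1]$ and vanishes at both ends. There are then exactly $m$ gaps, each containing one $x_i$, and all chords occur. Between consecutive corners $Y$ is affine, with end values outside $L$. Hence $Z_L$ consists of $m-1$ points, and these are the $\tau_i$. The fiber lies in $U$.

\smallskip
By Steps 2 and 3, the composite $H_c^{i_0}(U)\to H_c^{i_0}(J_j)\to H_c^{i_0}(D)$ is an isomorphism, so $H_c^{i_0}(J_j)\neq0$. The spaces $J_l$ with $l<j$ are null. If $d\geq j+2$, then $i_0+1\geq N-(j+1)(d-3)$, and~\eqref{E-3-4} gives $H_c^{i_0+1}(J_l)=0$ for $l>j$. Hence $H_c^{i_0}(\Sigma)\neq0$, and part $(i)$ follows from~\eqref{E-3-1}.

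If $d\geq j+4$, then $c(m+1,d)\geq j(d-2)$. By Theorem~\ref{T-1-3}, the group in part $(i)$ injects into $H_{j(d-2)-1}(X_{2^am},X_m)$ for every $a\geq1$. Applying Theorem~\ref{T-1-2} to $X_{2^am}$ with $a$ large gives part $(ii)$.
\end{proof}

\section{Moduli spaces of arm linkages}\label{S-5}

Let the side lengths be $\ell_1,\dots,\ell_n$, where $n=m-1$, and let $|\ell|$ be their sum. Up to translation, an arm is given by its edge directions $u=(u_1,\dots,u_n)$. Put
\[
\mathcal N=\big\{u\in(S^{d-1})^n:u_{i+1}\neq-u_i\text{ for all }i<n\big\},\qquad N=n(d-1).
\]
The map $u\mapsto u_1$ is a homotopy equivalence $\mathcal N\to S^{d-1}$. Let $\Sigma\subset\mathcal N$ be the set of arms that are not self-avoiding. Then $\mathcal N\setminus\Sigma$ is a bundle over $S^{d-1}$ with fiber $\M_d(R_m,\ell)$. We must show that the pair $(\mathcal N,\mathcal N\setminus\Sigma)$ is $(2d-6)$-connected.

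Parametrize arms by arc length. A \textbf{coincidence} of $u$ is a pair $s<t$ with $p(s)=p(t)$. This means that
\[
\sum\nolimits_ia_iu_i=0,
\]
where $a_i$ is the length of the part of the $i$-th edge that lies in $[s,t]$. Let $W$ be the set of triples $(u,s,t)$ such that $(s,t)$ is a coincidence of $u\in\mathcal N$. The loop between $s$ and $t$ is never collinear, and it contains an entire edge. Hence $W\to\mathcal N$ is proper, with image $\Sigma$.

\subsection{Single and double coincidences}
The first lemma uses the familiar description of polygons by a fan of diagonals~\cite{KM}. Compare~\cite{Hausmann} for generic lengths.

\begin{lemma}\label{L-5-1}
Let $a_1,\dots,a_q>0$, and let $\Omega$ be the set of $u\in(S^{d-1})^q$ with $\sum a_iu_i=0$ and $u_{i+1}\neq-u_i$ for $i<q$. Then $\Omega$ is non-empty if and only if each $a_i$ is less than the sum of the others. In that case $\Omega$ is a regular level set of codimension $d$, and it is $(d-4)$-connected.
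\end{lemma}

\begin{proof}
The polygons in $\Omega$ are not collinear. This gives the regularity and the necessity of the inequalities.

Assume the inequalities. Let $P$ be the set of all solutions of $\sum a_iu_i=0$, and let $x_i=a_1u_1+\dots+a_iu_i$. Let $P^*\subset P$ be the set where the triangles $(0,x_{i-1},x_i)$, $1<i<q$, are all non-degenerate. The lengths $\|x_2\|,\dots,\|x_{q-2}\|$ range over a convex polytope defined by the triangle inequalities. Its interior is non-empty, since there is a strictly convex planar polygon with these sides. Choosing $x_1,x_2,\dots$ in turn shows that $P^*$ is an iterated bundle over this interior, with one fiber $S^{d-1}$ and $q-2$ fibers $S^{d-2}$. Thus $P^*$ is $(d-3)$-connected.

Over a boundary point some triangle degenerates. Its sphere $S^{d-2}$ is replaced by a point, unless $x_{i-1}=0$. In that case it is replaced by $S^{d-1}$, but the preceding sphere is replaced by a point. So the dimension of the fiber drops by at least $d-3$, and $P\setminus P^*$ has codimension at least $d-2$.

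If $u_{i+1}=-u_i$, then a triangle of the fan based at $x_{i-1}$ degenerates. So $P\setminus\Omega$ also has codimension at least $d-2$. By general position, $P^*\cap\Omega$ is $(d-4)$-connected, and therefore so is $\Omega$.
\end{proof}

\begin{lemma}\label{L-5-2}
The set of triples formed by an arm $u\in\mathcal N$ and two different coincidences of $u$ has dimension at most $N-2(d-2)$.
\end{lemma}

\begin{proof}
Suppose first that two edges, with indices $i<l$, overlap in a segment. Then $l>i+1$, $u_l=\pm u_i$, and $\sum_{i<h<l}\ell_hu_h\in\R u_i$. So $u_l$ and $u_{i+1}$ are determined by the other directions, up to finitely many choices. Each coincidence depends on at most one further parameter. These triples have dimension at most $N-2(d-1)+2$, as required.

All other arms have finitely many coincidences, so it suffices to bound the dimension of the set of arms. Suppose $u_l=\pm u_i$ for some $i\neq l$. The loop of a coincidence $(s,t)$ involves an edge that is not parallel to $u_i$. Its direction is determined by $s$, $t$ and the other directions. We obtain the bound $N-2(d-1)+2$ again.

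Finally, suppose that no two edges are parallel. The two coincidences give equations $\sum a_iu_i=\sum b_iu_i=0$. The vectors $a$ and $b$ are independent. Indeed, if they had the same support they would agree at an interior index of it, and $a\neq b$. Allowing for the four parameters of the coincidences, the regular solutions contribute at most $N-2d+4$ dimensions.

At a singular solution there are $\alpha,\beta\in\R^d$, not both zero, with $a_i\alpha+b_i\beta\in\R u_i$ for all $i$. Suppose $\alpha=\lambda e$ and $\beta=\mu e$. The relation $\lambda a+\mu b$ has at least two non-zero entries, and the corresponding edges are parallel to $e$. This is excluded. So $\alpha$ and $\beta$ span a plane, which contains the directions of all edges in the two loops. There are at least four such edges, since three unit vectors satisfying two independent relations are parallel. The condition that four unit vectors be coplanar has codimension $2(d-2)$.
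\end{proof}

\subsection{Connectivity}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-5}}]
Write $s=z-w$ and $t=z+w$, and let $h(z)$ be the largest length of an edge containing the parameter $z$. Only a piece containing $z$ can occupy half of $[s,t]$ or more. All such pieces are shorter than $w$ exactly when $w>h(z)$. By Lemma~\ref{L-5-1}, the pair $(s,t)$ is a coincidence of some $u\in\mathcal N$ if and only if
\begin{equation}\label{E-5-1}
h(z)<w\leq\min(z,|\ell|-z).
\end{equation}

Each edge outside the loop is chosen from a punctured sphere. So the fiber of $W$ over such a pair is an oriented $(d-4)$-connected manifold of dimension $N-d$. By the Implicit Function Theorem, the projection of $W$ to the pairs $(s,t)$ is a product near each point of $W$.

Fix $z$ and apply \textbf{(f2)} to the map $w$ on the corresponding slice $W_z$ of $W$. The base~\eqref{E-5-1} is a half-open interval or is empty. The sheaf in degree $N-d$ is constant, so it contributes nothing. By \textbf{(f3)}, the sheaves in degrees $N-2d+4\leq b<N-d$ vanish. Hence $H_c^i(W_z)=0$ for $i\geq N-2d+5$. Applying \textbf{(f2)} to the map $z$ gives
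\[
H_c^i(W)=0\quad\text{for } i\geq N-2d+6.
\]
By Lemma~\ref{L-5-2}, $W\to\Sigma$ is a homeomorphism outside closed subsets of dimension at most $N-2d+4$. So $H_c^i(\Sigma)$ vanishes in the same range. By \textbf{(f3)}, $H_i(\mathcal N,\mathcal N\setminus\Sigma)=0$ for $i\leq2d-6$.

The space $W$ is a topological manifold of dimension $N-d+2$, with boundary where $s=0$ or $t=|\ell|$. Its fibers are connected, so by~\eqref{E-5-1} every component reaches the boundary. Thus $\mathcal N\setminus\Sigma$ is simply connected, by general position if $d\geq5$ and by Lemma~\ref{L-2-2} if $d=4$. The relative Hurewicz theorem now gives part $(i)$.

For part $(ii)$ we use the ``knitting needles'' of~\cite{CJ,Biedl} and the following theorem of Budney~\cite[\S3]{Budney}. The space $\mathcal K_d$ of long knots in $\R^d$ has $H_{2d-6}(\mathcal K_d)\cong\Z$. A generator is the family $S^{d-3}\times S^{d-3}\to\mathcal K_d$ obtained by resolving, in all normal directions, an immersion with two transverse double points whose preimages alternate. By general position any two such immersions are joined by a path of such immersions, so the choice does not matter.

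Let $A_1A_2A_3A_4$ be a regular tetrahedron with unit edges. Take the path $A_1A_2A_3A_4$, with $A_2A_3$ cut into $m-5$ pieces. Attach an edge of length $10$ at $A_1$ through the midpoint of $A_3A_4$, and another at $A_4$ through the midpoint of $A_1A_2$. This arm has $m$ vertices and exactly two double points, which are transverse and alternate. Let $\ell$ be its side lengths.

For every $p\in\M_d(R_m,\ell)$, the ball of radius $4$ about $p(v_2)$ contains the short edges, and its boundary is crossed once and transversally by each long edge. After rounding, we obtain a properly embedded smooth arc in this ball. Its first endpoint is fixed, and its second varies in a punctured sphere, which is contractible. The space of such arcs is homotopy equivalent to $\mathcal K_d$. This defines a map $\M_d(R_m,\ell)\to\mathcal K_d$.

In the singular arm, tilt each long edge slightly about its inner end, in the directions normal to the two branches at its double point. After normalizing, we get a map $S^{d-3}\times S^{d-3}\to\M_d(R_m,\ell)$ whose image in $H_{2d-6}(\mathcal K_d)$ is a generator. By part $(i)$ and the Hurewicz theorem, $\pi_{2d-6}\M_d(R_m,\ell)$ maps onto $\Z$.
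\end{proof}

\section{Questions}\label{S-6}

1. \emph{What is the exact connectivity of the rounding map?} For $m=2j+2$ and $d\geq j+4$ as in Theorem~\ref{T-1-4}, it lies between $j(d-3)-1$ and $j(d-2)-2$. We do not know the optimal slope in $m$ for fixed $d$.

2. \emph{Does Theorem~\ref{T-1-5} have an analogue for cycle linkages?} Rotating a convex planar polygon about its first edge gives a map $S^{d-2}\to\M_d(C_m,\ell)$. We expect it to be $(2d-7)$-connected whenever the target is non-empty. Our proof for arms uses the free ends through~\eqref{E-5-1}, and does not cover this case.

3. \emph{What remains of Theorem~\ref{T-1-2} in $\R^3$?} Proposition~\ref{P-3-2} holds in every dimension, but for $d=3$ the estimate~\eqref{E-3-4} gives no control over the terms of high rank. It would be interesting to describe the invariants of polygonal knots that these terms carry.

\end{document}
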